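# Cycle Affinity Sharpens the Thermodynamic Bound on the Extent of Anomalous Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic uncertainty relation (TUR) yields a time $t^*$ by which subdiffusion must have ended and before which superdiffusion cannot begin. We determine how closely this time can be approached. A power law that holds to relative accuracy $\epsilon$ is separated from $t^*$ by a factor that diverges at least as $[\ln(1/\epsilon)]^{\gamma}$, where $\gamma=(2/\pi)\arctan(2\pi/\mathcal A)$ and $\mathcal A$ is the largest cycle affinity. This exponent is optimal at every affinity, for sub- and superdiffusion alike. For power laws that span wide time windows we also find the optimal constants in both limiting cases: uniformly dragged equilibrium systems, such as single files and polymers, and systems with unrestricted driving.

---

Take a Markovian walker, such as a motor protein or a tracer in a driven crowd, and record its displacement $x_t$ in a non-equilibrium steady state. The walker drifts with velocity $v\neq0$ and dissipates the power $\dot W_{\rm ss}$. Over some range of times its variance is often anomalous [1],

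$$\sigma_x^2(t)\simeq K_\alpha t^\alpha, \tag{1}$$

with $0<\alpha<1$ (subdiffusion) or $1<\alpha<2$ (superdiffusion). At all times it obeys the thermodynamic uncertainty relation (TUR) [2–4],

$$\sigma_x^2(t)\ge Ct,\qquad C\equiv 2k_{\rm B}Tv^2/\dot W_{\rm ss}. \tag{2}$$

Hartich and Godec [5] observed that Eqs. (1) and (2) are compatible on only one side of

$$t^*=(K_\alpha/C)^{1/(1-\alpha)}. \tag{3}$$

Subdiffusion must be over by $t^*$, and superdiffusion cannot start earlier. They also showed that the bound applies to translation-invariant equilibrium systems, which can be dragged as a whole without changing the variance. They called this setting "pseudo non-equilibrium".

Their argument has since been carried over to systems with inertia and several time scales [6]. The TUR itself has been refined using affinities [7], complemented by upper bounds that involve a relaxation time [8–10], and resolved in frequency. The last result, due to Kwon, Chun, Park and Lee [11] (see also [12]), states that the velocity power spectrum obeys

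$$S(\omega)\ge C\quad\text{for all }\omega. \tag{4}$$

Equation (4) implies Eq. (2). However, the spectrum depends on the variance at all times, whereas Eq. (1) holds only in a window. To our knowledge it has remained open how close to $t^*$ this window can extend.

*Main result.—* We give Eq. (1) the precise meaning

$$\left|\frac{\sigma_x^2(t)}{K_\alpha t^\alpha}-1\right|\le\epsilon\qquad\text{for }t_1\le t\le t_2, \tag{5}$$

where $0<t_1<t_2$, and we assume nothing about other times. Let $\Lambda\equiv\ln(1/\epsilon)$. The gap between the window and $t^*$ is

$$G\equiv\begin{cases}t^*/t_2,&\alpha<1,\\ t_1/t^*,&\alpha>1.\end{cases}$$

In these terms the bound of Ref. [5] reads $G^{-|1-\alpha|}\le1+\epsilon$, that is, $G\gtrsim1$. We replace it with three bounds, each with a converse. All proofs are in the Supplemental Material (SM).

**(i) Finite affinity.** Consider a finite Markov network in which no simple cycle has an affinity (entropy released per turn, in units of $k_{\rm B}$) larger than $\mathcal A$. If $t_2\ge2t_1$ and $\Lambda\ge\Lambda_\alpha\equiv20-2\ln|1-\alpha|$, then

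$$G\ge\frac14\left(\frac{\Lambda}{\Lambda_\alpha}\right)^{\gamma},\qquad\gamma=\frac2\pi\arctan\frac{2\pi}{\mathcal A}. \tag{6}$$

Conversely, for every $\mathcal A>0$, every $\epsilon\le1/2$ and every ratio $t_2/t_1$, some such network satisfies Eq. (5) with $G\le c\Lambda^\gamma$, where $c$ depends only on $\alpha$ and $\mathcal A$. The smallest possible gap therefore diverges exactly as $[\ln(1/\epsilon)]^\gamma$. The number of states and the relaxation time do not enter.

**(ii) Pseudo non-equilibrium.** For $\alpha<1$, fixed $t_1/t_2$ and $\epsilon\to0$,

$$G\ge\frac{[1-o(1)]\,\Lambda}{4\,\mathcal K(t_1/t_2)\,a_\alpha},\qquad a_\alpha\equiv[\alpha\,\Gamma(2-\alpha)]^{1/(1-\alpha)}, \tag{7}$$

uniformly over all such systems. Here $\mathcal K(k)$ is the complete elliptic integral of the first kind with modulus $k$. Conversely, for small $\epsilon$ and every ratio $t_2/t_1$, some finite bead–spring chain has $G\le(\Lambda+c)/(2\pi a_\alpha)$, where $c$ depends only on $\alpha$. Since $\mathcal K(0)=\pi/2$, the constant is optimal for wide windows. For a window of one decade the two constants already differ by less than $0.3\%$.

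**(iii) Unrestricted driving.** Let $\kappa_n$ be the smallest eigenvalue of the $n\times n$ matrix

$$\rho_{ij}=\tfrac12\left(|i-j+1|^\alpha-2|i-j|^\alpha+|i-j-1|^\alpha\right).$$

Set $B_\alpha^{(n)}=n^{1-\alpha}\kappa_n$ for $\alpha<1$ and $B_\alpha^{(n)}=\kappa_n$ for $\alpha>1$. Any network or overdamped diffusion with $t_2\ge nt_1$ obeys

$$G^{-|1-\alpha|}\le B^{(n)}_\alpha+2n^3\epsilon. \tag{8}$$

The value $B^{(1)}_\alpha=1$ corresponds to Ref. [5]. As $n\to\infty$, $B_\alpha^{(n)}$ tends to

$$B_\alpha=\Gamma(1+\alpha)\sin\frac{\pi\alpha}{2}\times\begin{cases}2^{1-\alpha}E_\alpha,&\alpha<1,\\[2pt] 8\pi^{-1-\alpha}(1-2^{-1-\alpha})\,\zeta(1+\alpha),&\alpha>1.\end{cases} \tag{9}$$

Here $\zeta$ is the Riemann zeta function and $E_\alpha$ is the lowest Dirichlet eigenvalue of the fractional Laplacian $(-\partial^2)^{(1-\alpha)/2}$ on $(-1,1)$. The constant $B_\alpha$ is always smaller than one, and it vanishes as $\alpha\to0$ or $\alpha\to2$. Conversely, for any $\epsilon>0$, $t_2/t_1$, $K_\alpha$, $v$ and $\dot W_{\rm ss}$, some finite network has $G^{-|1-\alpha|}=B_\alpha$.

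The gap diverges in (i) and (ii) because the variance cannot leave a power law abruptly. A bound of Ohga, Ito and Kolchinsky [13] implies that the dynamics stays contractive at complex times in a sector of opening angle $\pi\gamma$. We show that the variance in this sector is bounded by its real-time values, with universal constants. An accurate power law must then persist approximately far outside its window, where it is still subject to the TUR. Such propagation of smallness is familiar from the extrapolation of analytic functions [14,15]. Stronger driving narrows the sector and permits sharper crossovers.

*Single file and Gaussian chain.—* Both systems have $\alpha=1/2$, so that $a_{1/2}=\pi/16$. For wide windows Eq. (7) replaces $t_2\lesssim t^*$ by

$$t_2\lesssim\frac{\pi^2}{8}\,\frac{t^*}{\ln(1/\epsilon)}. \tag{10}$$

The logarithm can be seen directly for the end bead of a long uniform chain. Poisson summation over its Rouse modes gives

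$$\partial_t\sigma_x^2=C\sum_{p\in\mathbb Z}e^{-4\pi p^2t/t^*}=\frac{K_{1/2}}{2\sqrt t}\sum_{m\in\mathbb Z}e^{-\pi m^2t^*/(4t)},$$

so that $t_2\simeq(\pi/4)\,t^*/\ln(1/\epsilon)$. At given $K_{1/2}$ and total friction, tuning the beads and springs can thus prolong subdiffusion asymptotically by a factor $\pi/2$, and no more.

At moderate accuracy a simpler estimate is useful. In pseudo non-equilibrium $\sigma_x^2(t)-Ct$ is non-decreasing [Eq. (S10)]. Comparing the times $t_2$ and $y^2t_2\ge t_1$ gives $G^{-1/2}\le(1+y)^{-1}+\epsilon(1-y)^{-1}$. For $\epsilon=1\%$ and $t_2\ge1.5\,t_1$, the choice $y=9/11$ yields $t_2\le0.37\,t^*$.

Unrestricted driving can remove the logarithm, but it cannot close the gap. With the known value $E_{1/2}\approx0.970$ [16], Eq. (9) limits an accurate, wide-window power law to $t_2\lesssim0.74\,t^*$.

*Superdiffusion and the active comb.—* The driven comb of Ref. [5] has a single cycle, with $\mathcal A=Fl/k_{\rm B}T$ for a force $F$ and branch spacing $l$. Equation (6) does not depend on the discretization or on the length of the side branches. Hence, at given $Fl$, no comb geometry allows an arbitrarily accurate power law to start within a fixed multiple of $t^*$.

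For any driving, the case $n=2$ of the argument behind Eq. (8) gives

$$4\sigma_x^2(t)-\sigma_x^2(2t)\ge2Ct. \tag{11}$$

A power law with $\alpha=3/2$ that holds to $1\%$ over a factor of two in time therefore has $t_1\ge2.6\,t^*$. For accurate power laws on wide windows the optimal factor is $B_{3/2}^{-2}\approx4.4$. The converses hold for arbitrarily large $t_2/t_1$, so $K_\alpha$, $C$ and $\mathcal A$ do not bound the *end* of superdiffusion.

*Conclusion.—* At any finite affinity, the time $t^*$ misses the extent of anomalous diffusion by a factor that diverges with the accuracy of the power law. We found the exact order of this divergence, and the optimal wide-window constants in both limiting cases. Read in reverse, our bounds on $G$ raise the dissipation inferred from a power-law window by the factor $G^{|1-\alpha|}$ relative to the TUR.

The prefactor in Eq. (6) is crude, so that its content is the exponent, and Eq. (7) is asymptotic. Data of modest accuracy are better tested with inequalities such as Eq. (11). The optimal prefactor for $0<\mathcal A<\infty$ remains open. Our extremal networks contain internally driven cycles, as motors do, and stronger bounds may hold when a single mechanical force is the only drive.

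## Supplemental Material

Section A fixes the setting. Section B proves Eq. (6). Section C constructs networks with a prescribed variance, which Sec. D uses to prove the converse in (i). Sections E and F prove (ii) and (iii). We write $f\equiv\sigma_x^2$ and $K\equiv K_\alpha$. The constants $c,c_1,c_2>0$ depend only on $\alpha$ and $\mathcal A$, and $c$ may change between occurrences.

### A. Networks and the frequency-resolved TUR

A network is an irreducible Markov jump process on finitely many states. Each directed edge $e:i\to j$ has a rate $R_e>0$, a reverse $\bar e$, and a displacement $d_e=-d_{\bar e}$. Parallel edges and loops (steps into the next unit cell) are allowed. With stationary probabilities $p_i$ and fluxes $J_e=p_iR_e$,

$$v=\sum_eJ_ed_e,\qquad \dot W_{\rm ss}=k_{\rm B}T\sum_eJ_e\ln(J_e/J_{\bar e}).$$

The affinity of a cycle is the sum of $\ln(R_e/R_{\bar e})$ along it.

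Let $L$ be the backward generator, and let $L^\dagger$ be its adjoint for $\langle a,a'\rangle=\sum_ip_ia_ia_i'$. Define

$$b_i=\frac1{p_i}\sum_{e\text{ out of }i}J_ed_e-v,\qquad \tilde b_i=\frac1{p_i}\sum_{e\text{ into }i}J_ed_e-v.$$

Summing over single jumps and pairs of jumps gives

$$f(0)=0,\qquad f'(0)=\sum_eJ_ed_e^2,\qquad f''(t)=2\langle\tilde b,e^{tL}b\rangle. \tag{S1}$$

Thus $f$ extends to an entire function. Stationarity and the triangle inequality give

$$\big|\sqrt{f(t+t')}-\sqrt{f(t)}\big|\le\sqrt{f(t')}. \tag{S2}$$

Equation (4) was proved in Ref. [11] for jump processes and overdamped diffusions. For completeness we verify it in our setting. For $\omega\ne0$ let $\chi=(i\omega-L)^{-1}b$ and $\nabla_e\chi=\chi_j-\chi_i$. Then $\sum_eJ_e|\nabla_e\chi|^2=2\,{\rm Re}\langle b,\chi\rangle$ and $\sum_eJ_ed_e\nabla_e\chi=\langle\tilde b-b,\chi\rangle$, so that

$$S(\omega)=f'(0)+2\,{\rm Re}\langle\tilde b,\chi\rangle=\sum_eJ_e|d_e+\nabla_e\chi|^2.$$

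Stationarity also gives $v=\frac12\sum_e(J_e-J_{\bar e})(d_e+\nabla_e\chi)$. The Cauchy–Schwarz inequality, together with $\sum_e(J_e-J_{\bar e})^2/(J_e+J_{\bar e})\le\dot W_{\rm ss}/k_{\rm B}T$, yields Eq. (4).

### B. The affinity bound

#### 1. The variance at complex times

Equation (3) of Ref. [13] states that all real $a,a'$ obey

$$|\langle a,La'\rangle-\langle a',La\rangle|\le\frac{\mathcal A}{\pi}\sqrt{\langle a,La\rangle\langle a',La'\rangle}.$$

It applies here because loops drop out of $L$ and merging parallel edges cannot increase the largest affinity. For $u=a+ia'$ it implies $|\arg\langle\bar u,-Lu\rangle|\le\theta$, where $\theta\equiv\arctan(\mathcal A/2\pi)$. Hence ${\rm Re}\langle\bar u,zLu\rangle\le0$, and therefore

$$\|e^{zL}\|\le1,\qquad\text{for }|\arg z|\le\frac\pi2-\theta=\frac{\pi\gamma}2. \tag{S3}$$

We claim that throughout this sector

$$|f(z)|\le12\,F(|z|),\qquad F(r)\equiv\int_0^\infty e^{-u}f(ru)\,du. \tag{S4}$$

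Fix $r=|z|$. The conditional mean of $x_t-vt$ given the initial state is $\psi_t=\int_0^te^{sL}b\,ds$, so $\|\psi_t\|^2\le f(t)$. By Jensen's inequality,

$$\chi\equiv(1/r-L)^{-1}b=\int_0^\infty e^{-u}\psi_{ru}\,du$$

satisfies $\|\chi\|^2\le F(r)$. Conditioning on the final state gives the same bound for $\tilde\chi\equiv(1/r-L^\dagger)^{-1}\tilde b$.

By Eq. (S3), the function $Z(s)\equiv2\langle\tilde\chi,e^{sL}\chi\rangle$ obeys $|Z|\le2F(r)$ in the sector. By Eq. (S1), $f''=(1/r-\partial)^2Z$. Integrating twice, we find

$$f(z)=Az+Z(z)-Z(0)-\frac2r\int_0^zZ(s)\,ds+\frac1{r^2}\int_0^z(z-s)Z(s)\,ds$$

with a constant $A$. The Laplace transform of this identity at $1/r$ gives $Ar=F(r)+Z(0)$. At $|z|=r$ the five terms are thus bounded by $3F$, $2F$, $2F$, $4F$ and $F$, which proves Eq. (S4).

Now let $r>0$ be arbitrary and set $M(r)\equiv\max_{[0,r]}f$. Equation (S2) gives $f(ur)\le(1+u)^2M(r)$. With $y=|z|/r$ it follows that

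$$|f(z)|\le12(1+2y+2y^2)M(r)\le36\,|1+z/r|^2M(r). \tag{S5}$$

#### 2. Propagation of smallness

Let $U$ be analytic with $|U|\le1$ for $|\arg z|<\pi\gamma/2$, and let $|U|\le\epsilon$ on $[t_1,t_2]$. The two-constants theorem [17] gives $|U|\le\epsilon^{H}$, where $H$ is the bounded harmonic function in the slit sector that equals one on $[t_1,t_2]$ and zero on the two rays. With $k=(t_1/t_2)^{1/\gamma}$,

$$H(z)=\frac1{\mathcal K(k)}\,{\rm Re}\int_0^{(t_2/z)^{1/\gamma}}\frac{du}{\sqrt{(1-u^2)(1-k^2u^2)}}.$$

Indeed, the integral is imaginary on the imaginary $u$ axis and has real part $\mathcal K(k)$ on $[1,1/k]$. For real $z\ge t_2$ the integrand is at least one. Using also the symmetry $z\mapsto t_1t_2/z$, we obtain for all $t>0$ outside the window

$$|U(t)|\le\exp\left[-\frac{\Lambda}{\mathcal K(k)}\min\Big(\frac{t_2}t,\frac t{t_1}\Big)^{1/\gamma}\right]. \tag{S6}$$

#### 3. Proof of Eq. (6)

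Put $X=(\Lambda/\Lambda_\alpha)^\gamma\ge1$ and take any $r$ with $[r,2r]\subset[t_1/X,\,Xt_2]$. Define

$$m=\max\{M(r),Kr^\alpha\},\qquad U(z)=\frac{f(z)-Kz^\alpha}{37\,m\,(1+z/r)^2}.$$

Since $K|z|^\alpha\le m|1+z/r|^2$, Eq. (S5) gives $|U|\le1$ in the sector, and Eq. (5) gives $|U|\le\epsilon$ on the window. Because $k\le1/2$, we have $\mathcal K(k)<2$. Equation (S6) then yields $|U|\le e^{-\Lambda_\alpha/2}$ on $[r,2r]$, so that on this interval

$$|f(t)-Kt^\alpha|\le\eta m,\qquad\eta\equiv333\,e^{-10}|1-\alpha|<\frac{|1-\alpha|}{64}.$$

It remains to bound $m$. For $t\le r$, Eq. (S2) gives $\sqrt{f(t)}\le\sqrt{f(r)}+\sqrt{f(r+t)}$. Hence

$$M(r)\le4\max_{[r,2r]}f\le16Kr^\alpha+4\eta m,$$

which implies $m\le32Kr^\alpha$. The TUR at time $r$ now gives

$$(r/t^*)^{1-\alpha}=\frac{Cr}{Kr^\alpha}\le1+32\eta\le2^{|1-\alpha|}.$$

For $\alpha<1$ we choose $r=Xt_2/2$ and obtain $G\ge X/4$. For $\alpha>1$ we choose $r=t_1/X$ and obtain $G\ge X/2$. This proves Eq. (6).

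### C. Networks with a prescribed variance

Let $\mathcal S=\{\lambda\ne0:|\arg\lambda|<\theta\}$, and let $\mu$ be a positive measure on $\mathcal S$. Consider a continuous function of one of the forms

$$f(t)=Ct+\int{\rm Re}\,(1-e^{-\lambda t})\,\mu(d\lambda), \tag{S7a}$$

$$f(t)=Ct+\int{\rm Re}\,\frac{e^{-\lambda t}-1+\lambda t}{\lambda^2}\,\mu(d\lambda). \tag{S7b}$$

We show that $f$ can be approximated, uniformly on bounded time intervals, by variances of networks with TUR constant $C$ and affinities at most $\mathcal A$. Both integrands are non-negative. By Dini's theorem and Riemann sums we may therefore assume that $\mu$ has finitely many atoms $\lambda_j$.

For each $j$ take a uniform ring of $N$ states whose forward and backward rates satisfy

$$R_++R_-=\frac{{\rm Re}\,\lambda_j}{1-\cos(2\pi/N)},\qquad R_+-R_-=\frac{|{\rm Im}\,\lambda_j|}{\sin(2\pi/N)}.$$

For large $N$ both rates are positive, and the affinity tends to $2\pi|{\rm Im}\,\lambda_j|/{\rm Re}\,\lambda_j<\mathcal A$. Assign the value $y=y_j\cos(2\pi l/N)$ to the $l$th state of the ring.

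Connect each ring by a single edge to a common idle state with $y=0$. These bridges carry no current and create no driven cycle. The ratios of their rates set the probabilities $P_j$ of the rings. As the bridges are made slow, the autocovariance of $y$ tends to $\frac12\sum_jP_jy_j^2\,{\rm Re}\,e^{-\lambda_jt}$. We choose $P_jy_j^2=\mu(\{\lambda_j\})$.

Finally, attach to every state a loop with steps $\pm\delta$ and rates $D/\delta^2\pm u/(2\delta)$.

- For Eq. (S7a), take $u=v$ and let every other edge displace the walker by the increment of $y$. The variance is $2Dt+{\rm Var}[y(t)-y(0)]$.
- For Eq. (S7b), take $u=v+y$ and assign no displacement to the other edges. The variance is $2Dt+{\rm Var}\int_0^ty\,ds$.

With $2D=C$ these variances converge to the targets. As $\delta\to0$, the loop affinities vanish and the loops dissipate $k_{\rm B}T\langle u^2\rangle/D$. For large $v$ the rings and the variance of $u$ contribute a negligible share of the dissipation, so the TUR constant tends to $C$. Rescaling all displacements by a factor close to one makes it exactly $C$.

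For Eq. (S7a) we may instead keep $v$ fixed and let $P_j\to0$ at fixed $P_jy_j^2$. The dissipation of the rings then vanishes. After a small adjustment of $D$, both $v$ and $\dot W_{\rm ss}$ take prescribed values.

### D. The exponent $\gamma$ is optimal

We add to the power law a correction that supplies the term $Ct$, is very small on the window, and preserves the positivity of $\mu$. Let $\mathcal C$ be the upward-oriented contour formed by the two rays $\arg(s+\frac12)=\pm(\pi-\theta)$.

#### 1. From contour integrals to real densities

Let $Y(s)=O(|s|^{-n})$ be continuous on $\mathcal C$. Then there is a real density $q$ on $\mathcal S$, of order $(1+|\lambda|)^{-n}$, such that

$${\rm Re}\,\frac1{2\pi i}\int_{\mathcal C}Y(s)\,\Theta(-s)\,ds=\int_{\mathcal S}q(\lambda)\,{\rm Re}\,\Theta(\lambda)\,d^2\lambda. \tag{S8}$$

This holds for $\Theta=e^{-\lambda t}$ with $t>0$, and for $n=3$ also for $\Theta=1-e^{-\lambda t}$.

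To see this, take a smooth radial probability density $\varrho$ supported in a disk of radius less than $\frac12\sin\theta$. Since $\Theta$ is entire and real on the real axis, the mean value property and the Cauchy–Riemann equations give

$${\rm Re}\,\Theta=\varrho*{\rm Re}\,\Theta,\qquad{\rm Im}\,\Theta(x+iy)=\int_0^y(\partial_x\varrho*{\rm Re}\,\Theta)(x+iy')\,dy'.$$

For $x+iy\in-\mathcal C$, both expressions are integrals of ${\rm Re}\,\Theta(\lambda)$ against uniformly bounded kernels supported in $\mathcal S\cap\{|{\rm Re}\,\lambda-x|<\frac12\}$. A given $\lambda$ thus receives contributions only from a part of $\mathcal C$ of bounded length, on which $|s|$ is comparable to $|\lambda|$. Fubini's theorem gives Eq. (S8).

#### 2. The correction for subdiffusion

Let $\beta=1/(1+\gamma)$, and let $h$ be the inverse Laplace transform of

$$Y(s)=\frac{\exp[1-(1+s)^\beta]}{s^2(1+s)}.$$

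On and to the right of $\mathcal C$ we have $|\arg(1+s)|\le\pi-\theta=\pi/(2\beta)$. The exponential is therefore bounded there, and $Y=O(|s|^{-3})$. In particular $h(0)=0$, so we may replace $e^{st}$ by $e^{st}-1$ in the inversion integral. Moving the contour to $\mathcal C$ picks up the residue $t$ at $s=0$. Equation (S8) then gives

$$h(t)=t+\int_{\mathcal S}q\,{\rm Re}\,(1-e^{-\lambda t})\,d^2\lambda,\qquad|q|\le c_2|\lambda|^{-2-\alpha}.$$

The power law has the representation

$$t^\alpha=c_1\int_{\mathcal S}|\lambda|^{-2-\alpha}\,{\rm Re}\,(1-e^{-\lambda t})\,d^2\lambda.$$

On a line ${\rm Re}\,s=x\ge1$ we have ${\rm Re}\,(1+s)^\beta\ge x^\beta$, so $|h(t)|\le c\,e^{xt-x^\beta}$. The choice $x=(2t)^{-1/(1-\beta)}$ yields

$$|h(t)|\le c\exp\left[-\tfrac12(2t)^{-1/\gamma}\right]\qquad(t\le\tfrac12).$$

#### 3. The correction for superdiffusion

Take

$$h(t)=t\exp\left[1-2t-(1+t)^{1/\gamma}\right],$$

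so that $h(0)=0$ and $h'(0)=1$. The function $h''(z)-h''(0)e^{-z}$ vanishes at $z=0$. It and its first two derivatives are bounded by $c|e^{-z}|$ for $|\arg z|\le\pi\gamma/2$.

Rotating the ray of integration within this sector continues its Laplace transform $Y$ analytically to all $s$ on and to the right of $\mathcal C$. Two integrations by parts give $Y=O(|s|^{-2})$ there. We invert along $\mathcal C$, apply Eq. (S8), and write $e^{-t}$ as the $\varrho$-average of ${\rm Re}\,e^{-\lambda t}$ around $\lambda=1$. This gives

$$h''(t)=\int_{\mathcal S}q\,{\rm Re}\,e^{-\lambda t}\,d^2\lambda,\qquad|q|\le c_2|\lambda|^{-\alpha}.$$

The power law satisfies

$$(t^\alpha)''=c_1\int_{\mathcal S}|\lambda|^{-\alpha}\,{\rm Re}\,e^{-\lambda t}\,d^2\lambda.$$

Here $c_1>0$ because the ray at angle $\phi$ contributes $\Gamma(2-\alpha)t^{\alpha-2}\cos[(2-\alpha)\phi]>0$.

#### 4. Proof of the converse in (i)

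In both cases set

$$f(t)=Kt^\alpha+C\tau\,h(t/\tau),\qquad\tau=(c_1/c_2)^{1/(1-\alpha)}\,t^*. \tag{S9}$$

Then $c_2C\tau^{1-\alpha}=c_1K$, so the density of the power law dominates that of the correction. Hence $f$ has the form (S7a) for $\alpha<1$ and (S7b) for $\alpha>1$, with $\mu\ge0$.

The relative deviation of $f$ from $Kt^\alpha$ is $(c_1/c_2)|h(u)|u^{-\alpha}$, where $u=t/\tau$. For $\alpha<1$ it is below $\epsilon/2$ whenever $u\le\Lambda^{-\gamma}/c$. For $\alpha>1$ it is below $\epsilon/2$ whenever $u\ge c\Lambda^\gamma$. Section C now provides networks that satisfy Eq. (5) with $G\le c\Lambda^\gamma$, for any ratio $t_2/t_1$.

### E. Pseudo non-equilibrium

Here $f$ is the variance of a system that obeys detailed balance [5]. Time reversal and the Markov property give $f(t)+f(t')-f(t+t')=2\langle\psi_t,\psi_{t'}\rangle$, with the conditional mean $\psi_t$ of Sec. B. This kernel is positive semidefinite, which characterizes $f$ as a Bernstein function [18, Chap. 4]:

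$$f(t)=\int_{[0,\infty)}\frac{1-e^{-\lambda t}}{\lambda}\,\mu(d\lambda),\qquad\mu\ge0,\qquad\mu(\{0\})\ge C. \tag{S10}$$

The last inequality is the TUR at long times. Bernstein functions obey $|\arg f(z)|\le|\arg z|$ for ${\rm Re}\,z>0$, and their pointwise limits are again Bernstein functions [18, Chap. 3].

Write $\nu=1-\alpha$. The function $t^\alpha$ corresponds to $\mu_0(d\lambda)=\alpha\lambda^{-\alpha}d\lambda/\Gamma(\nu)$. The properties of Bessel functions used below can be found in Ref. [19].

#### 1. Proof of Eq. (7)

Take any sequence of systems with $\epsilon\to0$ and fixed $k=t_1/t_2$. For each, choose units such that $K=1$ and $t_2=\mathcal K(k)/\Lambda$. Then $G=\Lambda C^{-1/\nu}/\mathcal K(k)$, and we must show that $\limsup C\le(4a_\alpha)^\nu$.

Since $|\arg(f/z^\alpha)|<\pi$, the function

$$U=\frac{\sqrt{f/z^\alpha}-1}{\sqrt{f/z^\alpha}+1}$$

satisfies $|U|<1$ in the right half-plane. It also satisfies $|U|\le\epsilon$ on the window. Equation (S6) with $\gamma=1$ gives $|U(t)|\le e^{-1/t}$ for $t\ge t_2$.

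The increasing functions $f$ are therefore locally uniformly bounded. We pass to a subsequence along which $C$ tends to its limsup and $f$ converges pointwise. Because $t_2\to0$, the limit satisfies

$$f(t)-t^\alpha=O(e^{-1/t})\qquad(t\to0).$$

It has the form (S10) with $\mu(\{0\})\ge\limsup C$.

Define $\Phi(y)=\int[1-\cos(y\sqrt\lambda)]\lambda^{-1}\mu(d\lambda)$, and define $\Phi_0$ likewise from $\mu_0$. Both are continuous and grow at most quadratically. A Gaussian integral gives

$$f(t)-t^\alpha=\frac1{\sqrt{\pi t}}\int_0^\infty(\Phi-\Phi_0)(y)\,e^{-y^2/4t}\,dy.$$

If a Laplace transform is $O(e^{-s})$ as $s\to+\infty$, the original function vanishes almost everywhere on $(0,1)$ [20, Appendix 2]. Applying this in the variable $y^2/4$ with $s=1/t$, we obtain $\Phi=\Phi_0$ on $[-2,2]$.

Let $u$ be smooth, real and compactly supported in $(-1,1)$, with $\int u=1$ and Fourier transform $\hat u$. Then

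$$\mu(\{0\})\le\int|\hat u(\sqrt\lambda)|^2\mu(d\lambda)=-\iint u'(y)u'(y')\Phi(y-y')\,dy\,dy'=\int|\hat u(\sqrt\lambda)|^2\mu_0(d\lambda).$$

By shrinking and mollifying, the outer inequality extends to $u\propto(1-y^2)^{\nu-1/2}$. This is the optimal weight known from drift estimation for fractional Brownian motion [21]. Its transform is $\hat u(\xi)=\Gamma(1+\nu)(2/\xi)^\nu J_\nu(\xi)$. Using $\int_0^\infty J_\nu^2(\xi)\,d\xi/\xi=1/(2\nu)$, we find

$$\mu(\{0\})\le4^\nu\alpha\,\Gamma(1+\nu)=(4a_\alpha)^\nu,$$

which proves Eq. (7).

#### 2. An optimal chain

We discretize $\mu_0$ by a conformally mapped Bessel quadrature. Both ingredients are known in numerical analysis [22]; the map below is tailored to our problem. Set $K=t_2=1$. For a large parameter $N$ and $|{\rm Re}\,w|<\pi/2$, define

$$s(w)=N\sin w\tan w,\qquad\Psi(w)=\tfrac N2(w+\tan w),$$

$$f(t)=\frac{\Gamma(1+\alpha)}{2\pi i}\int_{{\rm Re}\,w=\pi/4}(e^{st}-1)\,s^{-1-\alpha}\,\frac{I_{-\nu}(\Psi)}{I_\nu(\Psi)}\,s'(w)\,dw. \tag{S11}$$

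For ${\rm Re}\,w>0$, the point $s$ avoids the negative axis and ${\rm Re}\,\Psi\ge\frac N2{\rm Re}\,w$. Moreover, ${\rm Re}\,s\le0$ for large $|{\rm Im}\,w|$. The line of integration is mapped to a Hankel contour, so without the Bessel ratio Eq. (S11) would equal $t^\alpha$.

*Positivity.* Write

$$s^{-1-\alpha}\frac{I_{-\nu}(\Psi)}{I_\nu(\Psi)}=s^{-2}\Big(\frac s{\Psi^2}\Big)^\nu P(\Psi),\qquad P(\Psi)\equiv\Psi^{2\nu}\frac{I_{-\nu}(\Psi)}{I_\nu(\Psi)}.$$

The function $P$ is even and meromorphic, with poles only on the imaginary axis. The function $s/\Psi^2$ is even, analytic and zero-free in the strip, and positive on the imaginary axis. The integrand of Eq. (S11) is therefore odd in $w$, with poles only on the imaginary axis.

Close the contour with the line ${\rm Re}\,w=-\pi/4$ and with distant horizontal segments that pass midway between poles. By the Hankel asymptotics the Bessel ratio is bounded on these segments, so they contribute $O(|s|^{-\alpha})\to0$. Thus $f$ equals $\Gamma(1+\alpha)/2$ times the sum of all residues.

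At $w=0$ we have $s'/s\simeq2/w$, $s/\Psi^2=1/N$ and $P=4^\nu\Gamma(1+\nu)/\Gamma(\alpha)$. This pole contributes $(4a_\alpha/N)^\nu t$.

The other poles lie at $\Psi=\pm i\xi$ with $\xi>0$ and $J_\nu(\xi)=0$. On the imaginary axis $P=\xi^{2\nu}J_{-\nu}(\xi)/J_\nu(\xi)$. Its residues in $\xi$ are positive, because the Wronskian gives $J_{-\nu}J_\nu'=2\sin(\pi\nu)/(\pi\xi)$ at the zeros of $J_\nu$. There $s<0$ and $ds/d\xi<0$, and hence

$$f(t)=Ct+\sum_nA_n(1-e^{-\lambda_nt}),\qquad C=(4a_\alpha/N)^\nu,\quad A_n,\lambda_n>0. \tag{S12}$$

*Accuracy.* The difference $f-t^\alpha$ is given by Eq. (S11) with the ratio replaced by $I_{-\nu}/I_\nu-1$. For large ${\rm Re}\,\Psi$ this factor is bounded by $c\,e^{-2{\rm Re}\,\Psi}$, since $I_{-\nu}-I_\nu$ is proportional to the Macdonald function.

For $t\le1$ we move the contour to ${\rm Re}\,w=\pi/2$, indented to the left of the pole of $s$ at $w=\pi/2$. On the indentation,

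$$st-2\Psi=-N\left[(1-t)\tan w+t(1-\sin w)\tan w+w\right]$$

has a real part that is bounded above, while $\int|s|^{-1-\alpha}|ds|\to0$. The indentation therefore contributes nothing in the limit.

On the line $w=\pi/2+iy$ we have $2\,{\rm Re}\,\Psi=\pi N/2$, and $s=iN\cosh y\coth y$ passes each point of the imaginary axis at most twice. Hence, for $0<t\le1$,

$$|f(t)-t^\alpha|\le c\,e^{-\pi N/2}\int_0^\infty\min(2,ut)\,u^{-1-\alpha}du\le c\,e^{-\pi N/2}\,t^\alpha.$$

We choose $N=(2/\pi)\ln(2c/\epsilon)$ and truncate Eq. (S12) at a further relative cost of $\epsilon/2$ on $[t_1,1]$. Then Eq. (5) holds with $G=N/(4a_\alpha)\le(\Lambda+c)/(2\pi a_\alpha)$.

*Realization.* The Laplace transform of $f'$ is now the finite sum $C/s+\sum_nA_n\lambda_n/(s+\lambda_n)$. By Stieltjes' theorem [23] it has a terminating continued fraction

$$\cfrac{2k_{\rm B}T}{\eta_0s+\cfrac1{k_1^{-1}+\cfrac1{\eta_1s+\cdots}}}$$

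with positive coefficients. By the fluctuation–dissipation theorem, $f$ is then the variance of the end bead of a free chain with friction coefficients $\eta_i$ and spring constants $k_i$. The pole at $s=0$ gives $C=2k_{\rm B}T/\sum_i\eta_i$. Dragging the chain rigidly dissipates $v^2\sum_i\eta_i$, so $C$ is its TUR constant. This completes the proof of (ii).

### F. Unrestricted driving

#### 1. Proof of Eqs. (8) and (11)

For every step function $u$, Eq. (4) gives

$${\rm Var}\int u(t)\,dx_t=\int S(\omega)|\hat u(\omega)|^2\frac{d\omega}{2\pi}\ge C\int u^2\,dt.$$

The covariance matrix of $n$ consecutive increments of duration $\Delta$ therefore has no eigenvalue below $C\Delta$. For $n=2$, the vector $(1,-1)$ gives Eq. (11).

If $\Delta,\dots,n\Delta$ lie in the window, each entry of this matrix differs from $K\Delta^\alpha\rho_{ij}$ by at most $2\epsilon K(n\Delta)^\alpha$. Hence

$$(\Delta/t^*)^{1-\alpha}\le\kappa_n+2n^{1+\alpha}\epsilon.$$

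Choosing $\Delta=t_2/n$ for $\alpha<1$ and $\Delta=t_1$ for $\alpha>1$ proves Eq. (8).

For the converses we call $g$ a *variogram* if

$$g(t)=\int\frac{1-\cos\omega t}{\omega^2}\,\mu(d\omega),\qquad\mu\ge0,\qquad\int\frac{\mu(d\omega)}{1+\omega^2}<\infty.$$

Such a function is a locally uniform limit of finite positive combinations of ${\rm Re}\,(1-e^{-\lambda t})$ with ${\rm Re}\,\lambda>0$. By Sec. C, $Ct+g(t)$ can then be approximated by networks with prescribed $v$ and $\dot W_{\rm ss}$.

We choose units with $K=1$, and with $t_2=1$ for $\alpha<1$ or $t_1=1$ for $\alpha>1$. Then $G^{-|1-\alpha|}=C$. It thus suffices to find a variogram equal to $t^\alpha-B_\alpha t$ on $[0,1]$ or on $[1,\infty)$, respectively. The spectrum belonging to $t^\alpha$ is

$$S_0(\omega)=\Gamma(1+\alpha)\sin(\pi\alpha/2)\,|\omega|^{1-\alpha}.$$

#### 2. Subdiffusion

Let $Q(u)=\int S_0|\hat u|^2d\omega/2\pi$. By the variational definition of $E_\alpha$ and scaling, $B_\alpha$ is the infimum of $Q(u)/\int u^2$ over $u$ supported in $[0,1]$. Smooth functions suffice for this infimum. The number $n^{1-\alpha}\kappa_n$ is the minimum of the same quotient over step functions on $n$ equal cells.

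The cell averages $u_n$ of a smooth $u$ satisfy $|\hat u-\hat u_n|=O(\min\{1/n,1/|\omega|\})$. Hence $Q(u-u_n)=O(n^{-\alpha})$, and $B_\alpha^{(n)}\to B_\alpha$.

The indicator of $[0,1]$ has quotient one. If it were a minimizer, varying it by the indicator of $[0,t]$ would give $1+t^\alpha-(1-t)^\alpha=2t$. This fails for small $t$, so $B_\alpha<1$.

Now let $g(t)=|t|^\alpha-B_\alpha|t|$. The inequality $Q(u)\ge B_\alpha\int u^2$ for step functions says that the kernel $g(t)+g(t')-g(t-t')$ is positive semidefinite on $[0,1]^2$. Krein's extension theorem [24] states that every continuous, real, even $g$ with $g(0)=0$ and this property coincides with a variogram on $[-1,1]$. This proves the converse for $\alpha<1$.

#### 3. Superdiffusion

The eigenvalues $\kappa_n$ decrease to the minimum of the symbol of the Toeplitz matrix $\rho$,

$$4\sin^2(\xi/2)\sum_{j\in\mathbb Z}\frac{S_0(\xi+2\pi j)}{(\xi+2\pi j)^2}.$$

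Evaluating the symbol at $\xi=\pi$ gives

$$\lim_{n\to\infty}\kappa_n\le\sum_{j=1,3,\dots}\frac{8S_0(\pi j)}{(\pi j)^2}=B_\alpha. \tag{S13}$$

For the converse we adapt the extremal band-limited minorant of a Lorentzian [25] and the method of integrating such minorants over a parameter [26]. For $1<\alpha<2$ the measure $m(d\lambda)=\lambda^{-1-\alpha}d\lambda/\Gamma(-\alpha)$ is positive, and

$$t^\alpha=\int_0^\infty(e^{-\lambda t}-1+\lambda t)\,m(d\lambda),\qquad S_0(\omega)=\int_0^\infty\frac{\lambda^3}{\lambda^2+\omega^2}\,m(d\lambda).$$

Since $\sinh\lambda\ge\lambda$, the function

$$\varphi_\lambda(t)=\frac{e^{-\lambda|t|}-1+|t|\sinh\lambda}{\cosh^2(\lambda/2)}$$

is a variogram, with a spectrum consisting of a Lorentzian and a non-negative constant. Multiplying this spectrum by $\cos^2(\omega/2)$ gives the variogram

$$g_\lambda(t)=\tfrac14\left[2\varphi_\lambda(t)+\varphi_\lambda(t+1)+\varphi_\lambda(t-1)-2\varphi_\lambda(1)\right].$$

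For $t\ge1$, direct substitution yields

$$g_\lambda(t)=(e^{-\lambda t}-1+\lambda t)-\left[\lambda-2\tanh(\lambda/2)\right]t.$$

The partial fraction expansion of the hyperbolic tangent gives

$$\lambda-2\tanh\frac\lambda2=\sum_{j=1,3,\dots}\frac{8}{(\pi j)^2}\,\frac{\lambda^3}{\lambda^2+(\pi j)^2},$$

and the integral of this expression against $m$ is $B_\alpha$.

On bounded time intervals, $0\le g_\lambda\le\varphi_\lambda=O(\min\{\lambda^2,1\})$. Therefore $g=\int g_\lambda\,m(d\lambda)$ is a variogram, and it equals $t^\alpha-B_\alpha t$ for all $t\ge1$. This proves the converse for $\alpha>1$.

Applying Eq. (8) to the resulting networks with $\epsilon\to0$ gives $B_\alpha\le\kappa_n$ for every $n$. Thus Eq. (S13) is an equality, and $B_\alpha\le\kappa_2=2-2^{\alpha-1}<1$. This completes the proof of (iii).
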